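\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\nb}{\bar n}
\newcommand{\tb}{\bar\tau}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\kp}{\mathbf{k}_\perp}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\nn}{\nonumber}

\title{Heavy quark transverse momentum dependent fragmentation\\ at two loops for $q_\perp\ll m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we extend the heavy quark transverse momentum dependent fragmentation function (TMDFF) from next-to-leading to next-to-next-to-leading order in the region $\Lambda_{\rm QCD}\ll q_\perp\ll m$. We calculate the two-loop TMD shape function in closed form, keeping the full correlation between the longitudinal and transverse momenta. We also show that the collinear shape function which normalizes it differs from the shape function of $B$ decay by $4\pi^2C_FC_A(\as/4\pi)^2$. The calculation is checked against the known anomalous dimensions and the two-loop heavy quark jet function. As an application, we give the N$^3$LL formula for back-to-back heavy quark production in $e^+e^-$ collisions in this region.
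\end{abstract}

\section{Introduction}

Transverse momentum dependent (TMD) fragmentation functions resolve the formation of a hadron in three momentum dimensions, and they enter many factorization theorems (see Ref.~\cite{handbook} for a review). For light partons their perturbative part is known to three loops~\cite{N3LO}. For a heavy quark the mass $m$ provides a further scale, and much less is known.

Following earlier work~\cite{early}, the heavy quark TMD fragmentation function (TMDFF) was analyzed by von Kuk, Michel and Sun~\cite{KMS1,KMS2} and by Dai, Kim and Leibovich~\cite{DKL}. Both groups computed it at next-to-leading order (NLO), and their results agree. More recent studies concern its spin structure~\cite{KLMS} and the energy correlator of heavy quarks~\cite{EEC}. To our knowledge, none goes beyond one loop for the TMDFF.

When the transverse momentum is large, $q_\perp\gg m$, the next order (NNLO) follows from the massless TMD coefficients and the two-loop collinear fragmentation function~\cite{MM}. When $q_\perp\ll m$, the TMDFF factorizes into a matching coefficient and a TMD shape function defined in boosted heavy quark effective theory (bHQET)~\cite{DKL}. The coefficient is known to two loops~\cite{HPPS}. The shape function depends on two scales, $q_\perp$ and $m(1-z)$, and is known to one loop. Here we calculate it at two loops for any ratio of these scales. The result is Eq.~\eqref{main}. It includes the two-loop term of the $z$-integrated coefficient $C_1$ of Refs.~\cite{KMS1,KMS2}.

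The closest two-loop results come from heavy quark pair production. There the TMD soft function~\cite{CDGM} and the fully differential soft function~\cite{LM} are known, and the latter contains our color dipole before integration. The color-octet soft function at threshold~\cite{SW} is built from the same dipole as our $z$-integrated limit, and we expect the ultra-collinear function of Ref.~\cite{DLS} to be related to our $q_\perp$-integrated limit. These two one-scale limits may thus also be obtainable from those works; we have not made the comparison. The two-scale function appears to be new.

Section~\ref{sec:exp} sets up the exponent of the shape function, and Section~\ref{sec:mom} computes it in momentum space. In Section~\ref{sec:pos} we transform to impact parameter space and fix the normalization. Section~\ref{sec:app} contains the application and Section~\ref{sec:con} our conclusions. Some integrals and an independent check are given in two appendices.

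\section{Exponentiation of the heavy quark TMD shape function}
\label{sec:exp}

We write $k_+=\nb\cdot k$ and $k_-=n\cdot k$. The observed heavy quark has momentum $p=mv$ with $\mathbf v_\perp=0$ and boost $\rho=v_+=p_+/m$. There are $n_l$ massless flavors, and we use the $\overline{\rm MS}$ scheme in $d=4-2\eps$ dimensions with
\begin{equation}
a=\frac{\as}{4\pi},\qquad \beta_0=\frac{11}{3}C_A-\frac43T_Fn_l,\qquad
K=\frac53\beta_0+\Big(\frac43-2\zeta_2\Big)C_A,\qquad \bar b=\frac{be^{\gamma_E}}{2}.
\end{equation}
The cusp anomalous dimension is $\Gamma_C=4C_Fa(1+Ka+\dots)$. For a fraction $x$, we write $\bar x=1-x$.

Residual radiation with total momentum $k$ gives $1-z=\omega/m$, where $\omega=k_+/\rho$. At leading power the moment $z^N$ therefore becomes $e^{-t\omega}$, with $t=N/m$. For $b\gg1/m$ the factorization theorem of Refs.~\cite{DKL,KMS1} reads
\begin{equation}
\tilde D_{\cQ/\cQ}(N,b,\mu,\rho)=C_m(m,\mu,\rho)\,\cS(t,b,\mu,\rho),
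\label{fact}
\end{equation}
where, before ultraviolet renormalization,
\begin{equation}
\cS=\frac{1}{\sqrt{S_\perp}}\,\frac1{N_c}\sum_X\mathrm{Tr}\,
\big|\langle X|\mathrm T\,Y_v^\dagger Y_{\nb}|0\rangle\big|^2\,e^{-t\omega+i\bb\cdot\kp}.
\label{def}
\end{equation}
Both Wilson lines are outgoing, and $S_\perp(b,\mu,\nu)$ is the usual TMD soft function. Thus $\cS$ is the Laplace transform of the zero-bin subtracted function $\tilde S_{\cQ/\cQ}$ of Ref.~\cite{DKL}, multiplied by $\sqrt{S_\perp}$ to remove the rapidity scale $\nu$. Loops of the heavy quark belong to $C_m$.

By non-Abelian exponentiation~\cite{NAE}, the logarithm of the sum in Eq.~\eqref{def} is
$\int d^dk\,W_v(k)\,e^{-t\omega+i\bb\cdot\kp}$, where $W_v(k)$ is the sum of cut webs with total momentum $k$. Purely virtual webs are scaleless. We denote by $W_n$ the same quantity with $v$ replaced by the light-like vector $n$.

The rapidity divergence arises as $k_-\to\infty$, and it cancels in $W_v-W_n$. For $W_n$ we use the exponential regulator~\cite{LNZ}, in which
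\begin{equation}
\ln S_\perp(b,\nu)=\int d^dk\,W_n(k)\,e^{i\bb\cdot\kp}\,e^{-(k_++k_-)/(\nu e^{\gamma_E})}\qquad(\nu\to\infty)
\end{equation}
is linear in $\ln\nu$. In Eq.~\eqref{def} the component $k_+$ is damped instead at the scale $\nu_t=\rho/(te^{\gamma_E})$. Since $W_n$ is boost invariant, its contribution is $\ln S_\perp(b,\sqrt{\nu\nu_t})$. Subtracting $\frac12\ln S_\perp(b,\nu)$, we obtain
\begin{equation}
\ln\cS=\ln\tilde s(t,\mu)+\frac12\ln S_\perp(b,\mu,\nu_t)
+\int d^dk\,(W_v-W_n)\,e^{-t\omega}\big(e^{i\bb\cdot\kp}-1\big).
\label{split}
\end{equation}
Here $\tilde s$ is the collinear fragmentation shape function, with bare exponent $\int W_v\,e^{-t\omega}$, and we used that $\int W_n\,e^{-t\omega}$ is scaleless. The first two terms are those of joint threshold and transverse momentum resummation~\cite{LNZ,LWZ,KMS2}. The third correlates the two scales.

The dependence on $\mu$ and $\rho$ is fixed by the renormalization group~\cite{DKL,KMS2}:
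\begin{equation}
\ln\cS=-2\int_{1/\bar b}^{\mu}\frac{d\mu'}{\mu'}\big[\Gamma_C\ln\rho+\gamma_\cQ\big]
+\gamma_r\ln\rho+E(\phi),\qquad \cos\phi=\frac tb=\frac{N}{mb}.
\label{RG}
\end{equation}
The couplings in $\gamma_r$ and $E$ are evaluated at $1/\bar b$, and~\cite{BN2,LZ}
\begin{align}
\gamma_\cQ&=-2C_Fa+C_F\big[-2K+4C_A(1-\zeta_3)\big]a^2+\dots,\nn\\
\gamma_r&=C_F\Big[-\frac{56}{9}\beta_0+\Big(28\zeta_3-\frac{64}{9}\Big)C_A\Big]a^2+\dots.
\label{anom}
\end{align}
For $t>b$ the angle $\phi$ is imaginary. Our task is to find $E(\phi)$ at order $a^2$.

\section{Two loop calculation in momentum space}
\label{sec:mom}

We integrate the webs over $k_-$ and the azimuth of $\kp$, and write the result as
\begin{equation}
C_F\,\frac{d\omega}{\omega}\,d\tau\,\big[aF_1+a^2F_2\big],\qquad \tau=\frac{\omega^2}{\omega^2+\kp^2}.
\end{equation}
We work in the heavy quark rest frame with $\omega=1$, and define
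\begin{equation}
A=1+\kp^2=\frac1\tau,\qquad \sigma=k^2,\qquad \Omega=2v\cdot k=A+\sigma .
\end{equation}
The density with respect to $d\kp^2$ is $\tau^2F_i$. The squared current for one gluon is $2/(v\cdot k)-1/(v\cdot k)^2=4\tau\tb$, so $F_1=4\tb/\tau$.

The real-virtual contribution is obtained from the one-loop soft current of Bierenbaum, Czakon and Mitov (Eqs.~(7), (8) and (15) of Ref.~\cite{BCM}). It multiplies the one-gluon result by $2C_A\,\mathrm{Re}\,g_1$, where
\begin{equation}
g_1=2a\Big(\frac{\mu^2}{A}\Big)^{\eps}\Big[-\frac1{2\eps^2}-\frac{i\pi}{2\eps}+\frac54\zeta_2
-\frac{\tau}{4\tb}\big(\ln^2\tau+2\pi i\ln\tau\big)+O(\eps)\Big].
\label{g1}
\end{equation}

For the emission of two partons, $k=q_1+q_2$, we introduce
\begin{equation}
x=\frac{\nb\cdot q_1}{\nb\cdot k},\qquad y=\frac{v\cdot q_1}{v\cdot k},\qquad
\bu_i=\frac{\mathbf q_{i\perp}}{q_{i+}},\qquad \bD=\bu_1-\bu_2 .
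\end{equation}
These satisfy $\sigma=x\bar x\bD^2$, $y\Omega=x(1+\bu_1^2)$ and $\bar y\Omega=\bar x(1+\bu_2^2)$. In the gauge $\nb\cdot A^a=0$, the color-antisymmetric part of the double soft current~\cite{CG} has transverse components
\begin{equation}
J^{ij}=-\frac{4(x\,u_1^i\Delta^j+\bar x\,\Delta^iu_2^j)}{\sigma\Omega}
+\frac{2(1-2y)\,u_1^iu_2^j}{y\bar y\,\Omega^2}+\frac{2(y-x)}{\sigma}\,\delta^{ij}.
\end{equation}
The coefficient of $g^4C_FC_A$ in the squared amplitude is $M_g=J^{ij}J^{ij}-4\bu_1^2\bu_2^2/(y\bar y\Omega^2)^2$, where the second term comes from the color-symmetric part. Together with the coefficient $M_q$ of $g^4C_FT_Fn_l$ for a quark pair, we have
\begin{align}
M_g={}&\frac{8(1-\eps)(x-y)^2}{\sigma^2}
+\frac{4\,(\bar xy+x\bar y-2+2/\Omega)}{\Omega^2\,x\bar x\,y\bar y}-\frac{16}{\Omega^4y\bar y}\nn\\
&+\frac{4}{\sigma\Omega}\bigg[2\Big(1-\frac1\Omega\Big)\Big(\frac1{\bar xy}+\frac1{x\bar y}\Big)-8+\frac4\Omega
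+\frac2\Omega\Big(\frac xy+\frac{\bar x}{\bar y}\Big)-\frac{(x-y)^2}{x\bar x\,y\bar y}\bigg],\\
M_q={}&-\frac{8(x-y)^2}{\sigma^2}+\frac{8(\Omega-1)}{\sigma\Omega^2}.
\end{align}
Their contribution to $\tau^2F_2$ is $\int_0^\infty d\sigma\,H$, with
\begin{equation}
H=\frac{(\mu^2e^{\gamma_E}/\sigma)^\eps}{\Gamma(1-\eps)}\Big\langle\frac{C_A}{2}M_g+T_Fn_lM_q\Big\rangle .
\end{equation}
The brackets denote $\int_0^1dx\,(x\bar x)^{-\eps}$ and an average over the direction of $\bD$. We split the $\sigma$ integral at a small value $\delta$.

For $\sigma>\delta$ the brackets are angular averages in the rest frame of $k$. There $x=(1-\cos\theta_{\nb})/2$ and $y=(1-w\cos\theta_v)/2$, where $w=\sqrt{1-4\sigma/\Omega^2}$. The angle $\chi$ between the two axes obeys $w\cos\chi=1-2\sigma/\Omega$. After partial fractioning and using the symmetry $(x,y)\to(\bar x,\bar y)$, we need the following averages as $\eps\to0$, with $\ell=\ln\frac{1+w}{1-w}$:
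\begin{gather}
\langle(x-y)^2\rangle=\frac{\sigma(\Omega-1)}{3\Omega^2},\qquad
\Big\langle\frac1y\Big\rangle=\frac\ell w,\qquad
\Big\langle\frac xy\Big\rangle=\frac{\ell}{2w}-\frac{1-2\sigma/\Omega}{2w^2}\Big(\frac\ell w-2\Big),\nn\\
\Big\langle\frac1{xy}\Big\rangle=\frac\Omega\sigma\Big[\Big\langle\frac1x\Big\rangle+\ln\sigma\Big],\qquad
\Big\langle\frac1{\bar xy}\Big\rangle=\frac\Omega A\Big[\Big\langle\frac1x\Big\rangle+\ln\frac{A^2}\sigma\Big].
\end{gather}
Only $\langle1/x\rangle$ is divergent. Its coefficient in $\langle M_g\rangle$ is $8(\sigma+A-\Omega)/(\sigma A\Omega)=0$. Hence we can set $\eps=0$, and
\begin{align}
H&=-4\beta_0\frac{\Omega-1}{\sigma\Omega^2}+C_A(H_a+H_b+H_c),\label{H}\\
H_a&=\frac8{\sigma\Omega}\ln\frac{A\Omega}{\sigma^2}-\frac{16}{\sigma\Omega^2}\ln\frac A\sigma,\qquad
H_b=\frac4{\sigma\Omega}\Big(\frac\ell w-\ln\frac{\Omega^2}\sigma\Big),\nn\\
H_c&=\frac8{\Omega^4}\Big[\frac{\Omega-2}{w^2}\Big(\frac\ell w-2\Big)-\frac{2\ell}{w}\Big].\nn
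\end{align}
The integration over $\sigma$ is carried out in Appendix~\ref{app:int}. With $\lambda=\ln(A/\delta)$ it gives
\begin{align}
\int_\delta^\infty d\sigma\,H={}&-4\beta_0(\tau\tb\lambda+\tau^2)
+C_A\Big\{8\tau\tb\lambda^2-4\tau\big[\zeta_2+\Li_2(\tb)\big]\nn\\
&+\tau^2\Big[16\zeta_2+4-6\ln\tau-\frac{2+6\tau}{\sqrt\tau}\,G(\sqrt\tau)\Big]\Big\},
\qquad G(c)=-2\int_0^c\frac{du\,\ln u}{1-u^2}.
\label{high}
\end{align}

For $\sigma<\delta$ we keep $\eps$ and expand in $\sigma$. The collinear region $x\sim1$ and the soft regions $x\sim\sigma$, $\bar x\sim\sigma$ give (see Appendix~\ref{app:int})
\begin{gather}
H\to\frac{4\tau\tb}{\sigma}\Big[\Big(\frac{\mu^2}{\sigma}\Big)^\eps P_c+\Big(\frac{\mu^2A}{\sigma^2}\Big)^\eps P_s\Big],\label{low}\\
P_c=-\frac{4C_A}\eps-\beta_0-\eps\,(K-4\zeta_2C_A),\qquad
P_s=\frac{4C_A}{\eps}+\eps\,C_A\big[2\zeta_2-4\Li_2(\tb)\big],\nn
\end{gather}
up to $O(\eps^2)$. At $\eps=0$ this agrees with the small-$\sigma$ limit of Eq.~\eqref{H}. We integrate Eq.~\eqref{low} up to $\delta$, and add the real-virtual term and the coupling counterterm $-4\tau\tb\beta_0/\eps$. All poles cancel, leaving
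\begin{equation}
4\tau\tb\Big\{K+\beta_0\Big(\lambda+\ln\frac{\mu^2}{A}\Big)+2C_A\big[\Li_2(\tb)-\lambda^2\big]\Big\}-4C_A\tau^2\ln^2\tau .
\label{lowsum}
\end{equation}

The dependence on $\delta$ drops out of the sum of Eqs.~\eqref{high} and \eqref{lowsum}. Restoring $\omega$, we arrive at
\begin{align}
F_2&=\frac{4\tb}{\tau}\Big[K+\beta_0\ln\frac{\mu^2}{\omega^2+\kp^2}\Big]-4\beta_0+C_Af(\tau),\label{F2}\\
f(\tau)&=\frac4\tau\big[\Li_2(\tb)-\zeta_2\big]-8\Li_2(\tb)+16\zeta_2+4-6\ln\tau-4\ln^2\tau
-\frac{2+6\tau}{\sqrt\tau}\,G(\sqrt\tau).\nn
\end{align}
The function $f$ is finite at $\tau=1$ and grows only logarithmically as $\tau\to0$. The latter limit, together with boost invariance, gives the light-like densities $F_1^n=4/(\tau\tb)$ and $F_2^n=F_1^n\,[K+\beta_0\ln(\mu^2/\kp^2)]$.

\section{The heavy quark TMD fragmentation function at NNLO}
\label{sec:pos}

\subsection{Dependence on the ratio $N/(mb)$}

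A derivative of $\ln\cS$ with respect to $t$ brings down a factor $\omega$, which removes the soft and rapidity divergences. The four-dimensional densities therefore determine $E'(\phi)$. With $\kappa^2=\omega^2+\kp^2$ we use
\begin{equation}
\int_0^\infty d\kappa\,\kappa^\eta e^{-p\kappa}J_0(q\kappa)
=\frac{\Gamma(1+\eta)}{(p^2+q^2)^{(1+\eta)/2}}\,P_\eta\Big(\frac{p}{\sqrt{p^2+q^2}}\Big),
\end{equation}
where $p=t\sqrt\tau$, $q=b\sqrt{\tb}$, and the Legendre function is $P_\eta(u)=1+\eta\ln\frac{1+u}2+O(\eta^2)$. We take $0<\phi<\pi/2$; other values follow by analyticity in $t$. Substituting $\sqrt\tau=\sin\theta/\sin\phi$ gives $p^2+q^2=b^2\cos^2\theta$ and
\begin{equation}
E'(\phi)=2C_F\int_0^\phi d\theta\,\tau\,\big[aF_1+a^2F_2\big],
\qquad
\ln\frac{\mu^2}{\kappa^2}\to2L,\quad L=\ln\frac{4\cos^2\theta\,\sin\phi}{\sin(\theta+\phi)} .
\label{abel}
\end{equation}
We abbreviate $S=\sin\phi$ and $C=\cos\phi$. The result involves three log-sine integrals,
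\begin{gather}
Z_2=\int_0^\phi d\theta\,\theta\cot\theta,\qquad \bar Z_3=\int_0^\phi d\theta\,\theta^2\cot\theta,\nn\\
Z_3=\int_0^\phi d\theta\,Z_2(\theta)\cot\theta=\frac12\int_0^\phi d\theta\,\ln^2\frac{\sin\phi}{\sin\theta}.
\label{Z}
\end{gather}

Since $\int_0^\phi L\,d\theta=Z_2$ and $\int_0^\phi L\cos2\theta\,d\theta=\frac32\phi-\phi S^2-\frac12SC$, the one-loop term and the explicit $\beta_0$ terms of Eq.~\eqref{F2} give
\begin{align}
e_1'&\equiv8\int_0^\phi d\theta\,\tb=8\phi+4\cot\phi-\frac{4\phi}{S^2},\label{e1p}\\
e_\beta'&\equiv8\int_0^\phi d\theta\,(2\tb L-\tau)=16Z_2-\frac{8Z_2}{S^2}+8\phi\cot^2\phi .
\end{align}

For the term with $f$ we expand in $S$. With $c_n=4^{-n}\binom{2n}{n}$ and $j=2n+1$,
\begin{equation}
\int_0^\phi d\theta\,\tau f=\sum_{n\ge0}c_nS^jM(j),\qquad M(j)=\int_0^1dc\;c^{\,j+1}f(c^2).
\end{equation}
Integrating $\Li_2$ and $G$ by parts, we find
\begin{equation}
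M(j)=8\zeta_2\Big(\frac1j-\frac1{j+2}\Big)
-h(j)\Big(\frac{16}{j}+\frac4{j+1}-\frac{32}{j+2}+\frac{12}{j+3}\Big)+\frac{16}{j+2}-\frac{12}{j+3},
\label{Mj}
\end{equation}
where $h(j)=\pi^2/8-\sum_{k\ge1}(j+2k)^{-2}$, so that $h(2n+1)=\sum_{i=0}^n(2i+1)^{-2}$. The Taylor series of $\arcsin S$ and $\arcsin^3S$ imply $\sum_nc_nh(j)S^j=\frac12\phi^2\tan\phi+Z_2$. It follows that
\begin{equation}
U_k\equiv\sum_n\frac{c_nh(j)S^j}{j+k}=\frac1{S^k}\int_0^\phi d\theta\,\sin^k\theta\,\Big[\frac{\theta^2}2+Z_2(\theta)\cot\theta\Big],
\end{equation}
and explicitly
\begin{align}
U_0&=Z_3+\frac{\phi^3}6,& U_2&=\frac{Z_2}2+\frac{\phi^3}{12S^2}-\frac{\phi^2C}{4S},\nn\\
U_1&=Z_2-\frac{\phi^2C}{2S},& U_3&=\frac{Z_2}3+\frac{4(\phi S+C-1)-\phi^2(3C-C^3)}{6S^3}.
\end{align}
The same sums without $h(j)$ equal $S^{-k}\int_0^\phi\sin^k\theta\,d\theta$. Collecting terms, we have $2\int_0^\phi d\theta\,\tau f=2\zeta_2e_1'+e_A'$, with
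\begin{equation}
e_A'=\frac{16}3\phi^3\cot^2\phi+8\phi^2\cot^3\phi-8\cot\phi+16Z_2-32Z_3 .
\end{equation}
As can be verified by differentiation, the three primitives are
\begin{align}
e_1&=4\phi^2-\pi^2+4\phi\cot\phi,\nn\\
e_\beta&=16(\phi Z_2-\bar Z_3)+8Z_2\cot\phi,\label{es}\\
e_A&=16Z_2^2-32\phi Z_3-\frac43\phi^4+16\phi Z_2-8\bar Z_3-\frac{16}3\phi^3\cot\phi
-\frac{4\phi^2}{\sin^2\phi}-8\phi\cot\phi .\nn
\end{align}
This determines $E(\phi)$ up to one constant at each order.

\subsection{The shape function when $b\ll N/m$}

To fix the constants we return to Eq.~\eqref{split}. The difference $F_i-F_i^n$ is integrable at $\tau=0$, and its $1/\tb$ singularity is canceled by the factor $J_0(bk_\perp)-1$. The last term of Eq.~\eqref{split} is therefore finite, and it vanishes as $b^2/t^2$, up to logarithms, when $b\to0$. In this limit $\phi=i\xi$ with $\xi\to\ln(2t/b)$, and only $S_\perp$ and $\tilde s$ are needed.

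At $\mu=1/\bar b$ and $\rho=1$, the two-loop TMD soft function~\cite{LNZ,LZ} gives
\begin{align}
\frac12\ln S_\perp&=-\gamma_r\,\xi-aC_F\zeta_2+a^2C_Fc_\perp,\nn\\
c_\perp&=\beta_0\Big(\frac{82}{27}-\frac52\zeta_2-\frac73\zeta_3\Big)+C_A\Big(\frac{104}{27}-2\zeta_2+5\zeta_4\Big).
\label{Sperp}
\end{align}
Becher and Neubert~\cite{BN} computed the two-loop shape function for $B$ decay, in which the heavy quark is incoming. Its Laplace transform is
\begin{align}
\ln\tilde s_{\rm in}={}&aC_F\big(-4\xi^2+4\xi-5\zeta_2\big)
+a^2C_F\Big\{-\frac83\beta_0\xi^3+4(\beta_0-K)\xi^2\nn\\
&+\Big[\beta_0\Big(\frac49-8\zeta_2\Big)+C_A\Big(36\zeta_3-8\zeta_2-\frac{88}9\Big)\Big]\xi+c_{\rm in}\Big\},\label{sin}\\
c_{\rm in}={}&\beta_0\Big(\frac2{27}-\frac72\zeta_2-\frac{11}3\zeta_3\Big)
+C_A\Big(-\frac{116}{27}-26\zeta_2-18\zeta_3+\frac{107}2\zeta_4\Big).\nn
\end{align}

It has been argued that $\tilde s=\tilde s_{\rm in}$ to all orders~\cite{Neubert} (see also Ref.~\cite{Gardi}). At two loops this holds for the logarithms but not for the constant, as we now show. The tree-level currents are invariant under $v\to-v$, so a difference can only come from $g_1$. Let $s_{ij}=-2p_i\cdot p_j-i0$, with all momenta counted as outgoing, and let $q$ be the gluon momentum. Dimensional analysis and rescaling invariance give
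\begin{equation}
g_1=\Big(\frac{\mu^2s_{v\nb}}{s_{vq}s_{\nb q}}\Big)^{\eps}\;\hat g\Big(\frac{v^2s_{\nb q}}{s_{vq}s_{v\nb}}\Big).
\end{equation}
The function $\hat g$ is real for positive argument, because the loop integrals have no cuts when all $s_{ij}>0$.

For outgoing $v$, all three invariants have phase $e^{-i\pi}$. For incoming $v$, only $s_{\nb q}$ does. The prefactor has phase $e^{i\pi\eps}$ in both cases, while the argument of $\hat g$ is $\tau e^{i\pi}$ and $\tau e^{-i\pi}$, respectively. Hence
\begin{equation}
g_1^{\rm in}=e^{2\pi i\eps}\,g_1^*.
\end{equation}
The massless part, proportional to $\hat g(0)$, is unchanged to all orders in $\eps$. The remainder is the $\tau$-dependent term in the bracket of Eq.~\eqref{g1}, and its imaginary part gives
\begin{equation}
F_2-F_2^{\rm in}=16\pi^2\eps\,C_A\ln\tau+O(\eps^2).
\end{equation}
This difference has no $1/\tau$ term, so its $\tau$ integral produces no pole. The $\omega$ integral does produce one, $\int_0^\infty d\omega\,\omega^{-1-4\eps}e^{-t\omega}=-1/(4\eps)+O(1)$. We conclude that
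\begin{equation}
\ln\tilde s=\ln\tilde s_{\rm in}+4\pi^2C_FC_A\,a^2+O(a^3).
\label{shift}
\end{equation}
Appendix~\ref{app:jet} confirms the resulting constant without using $\tilde s_{\rm in}$ or this continuation.

Equation~\eqref{shift} lowers the matching coefficient extracted in Ref.~\cite{Neubert} by $4\pi^2C_FC_Aa^2$. As we recall, a mismatch of this form between that coefficient and the one obtained from the massive form factor has been noticed in work on boosted top quarks~\cite{FPY,HPPS}, and we claim no priority for that observation.

We now compare with Eq.~\eqref{es}. For $\phi=i\xi$ and $\xi\to\infty$,
\begin{equation}
Z_2\to\frac i2(\xi^2+\zeta_2),\qquad \bar Z_3\to-\frac{\xi^3}3-\frac{\zeta_3}2,\qquad
Z_3\to i\Big(\frac{\xi^3}6+\frac{\zeta_2\xi}2+\frac{\zeta_3}4\Big),
\end{equation}
so that
\begin{align}
e_1&\to-4\xi^2+4\xi-6\zeta_2,\nn\\
e_\beta&\to-\frac83\xi^3+4\xi^2-8\zeta_2\xi+4\zeta_2+8\zeta_3,\label{asy}\\
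e_A&\to8\zeta_2\xi^2+8(\zeta_3-\zeta_2-1)\xi+4\zeta_3-10\zeta_4 .\nn
\end{align}
In the combination $(K+2\zeta_2C_A)e_1+\beta_0e_\beta+C_Ae_A$, every positive power of $\xi$ matches the sum of Eqs.~\eqref{Sperp} and \eqref{sin}. Section~\ref{sec:mom} did not use the two-loop anomalous dimensions, so this is a check of the calculation. The $\xi$-independent terms fix the constants.

\subsection{Summary: the TMDFF for $q_\perp\ll m$}

The NNLO TMDFF is given by Eqs.~\eqref{fact} and \eqref{RG}, with $a=\as(1/\bar b)/4\pi$ and
\begin{equation}
\boxed{
\begin{aligned}
E(\phi)={}&aC_F\,e_1+a^2C_F\beta_0\Big[e_\beta+\frac53e_1+\frac{28}9-14\zeta_3\Big]\\
&+a^2C_FC_A\Big[e_A+\frac43e_1-\frac49+4\zeta_2-22\zeta_3+\frac{137}2\zeta_4\Big]+O(a^3).
\end{aligned}}
\label{main}
\end{equation}
Here $\cos\phi=N/(mb)$, and the functions are those of Eq.~\eqref{es}. The $C_F^2$ term of $\cS$ is generated by the exponential. The functions are even and regular at $\phi=0$, so the result is real and smooth for all $N\ge0$.

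At one loop, Eq.~\eqref{e1p} is equivalent to
\begin{equation}
-\frac{\partial e_1}{\partial t}=\int_0^\infty d\omega\,e^{-t\omega}\big[8K_0(\omega b)-4\omega b\,K_1(\omega b)\big],
\end{equation}
which reproduces the Bessel functions found in Ref.~\cite{DKL}.

Setting $N=0$ integrates over $z$ and gives the coefficient $C_1=\cS(0,b,\mu,\rho)$ of Refs.~\cite{KMS1,KMS2}. At $\phi=\pi/2$ we have
\begin{equation}
Z_2=\frac\pi2\ln2,\qquad \bar Z_3=\frac{\pi^2}4\ln2-\frac78\zeta_3,\qquad Z_3=\frac{\pi^3}{48}+\frac\pi4\ln^22 .
\end{equation}
The one-loop constant vanishes there. The first nonzero boundary term is
\begin{equation}
E\Big(\frac\pi2\Big)=a^2C_F\Big[\frac{28}9\beta_0
+C_A\Big(-\frac49-\frac{\pi^2}3+2\pi^2\ln2-15\zeta_3+\frac{31\pi^4}{90}\Big)\Big],
\label{C1}
\end{equation}
which is about $0.86\,\as^2$ for $n_l=4$.

\section{Back-to-back heavy quarks in $e^+e^-$-annihilation}
\label{sec:app}

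As an application, consider a heavy quark and antiquark with energy fractions $z_{1,2}$ and transverse imbalance $q_\perp\ll m\ll Q$. This observable has no nonglobal logarithms. Its azimuthally averaged cross section is the product of the usual hard function $H_Q$ and two TMDFFs with $\rho=Q/m$~\cite{KMS1}.

Let $\Sigma$ be the moment $z_1^{N_1}z_2^{N_2}$ of this cross section in $\bb$-space, normalized to the Born result. Choosing $\mu=m$ in Eq.~\eqref{RG}, we obtain
\begin{align}
\Sigma(N_1,N_2,b)={}&H_Q(Q,m)\,C_m^2(m,m,Q/m)\;e^{E(\phi_1)+E(\phi_2)}\nn\\
&\times\exp\Big\{-4\int_{1/\bar b}^m\frac{d\mu}{\mu}\Big[\Gamma_C\ln\frac Qm+\gamma_\cQ\Big]+2\gamma_r\ln\frac Qm\Big\},
\label{sigma}
\end{align}
where $\cos\phi_i=N_i/(mb)$ and $H_Q$ is evolved from $Q$ to $m$. The four-loop $\Gamma_C$~\cite{HKM} and the three-loop $\gamma_\cQ$~\cite{BLS} and $\gamma_r$~\cite{LZ} are known. Equation~\eqref{main} supplies the remaining two-loop boundary term, so Eq.~\eqref{sigma} is now determined at N$^3$LL accuracy for $N_i\lesssim mb$. For $N_i\gg mb$, the additional logarithms are resummed by evolving the first two terms of Eq.~\eqref{split} separately. Hadronization can be modeled as in Ref.~\cite{DKL}, by multiplying with the moments of a nonperturbative function.

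The dependence on $N_i$ resides entirely in $E$. In particular, the mean energy loss at fixed $b$ does not depend on $Q$ or on the constants in Eq.~\eqref{main}:
\begin{equation}
\langle1-z\rangle_b=\frac{E'(\pi/2)}{mb}
=\frac{C_F\as(1/\bar b)}{2mb}\Big\{1+a\big[K+2\beta_0\ln2+4C_A(1-\ln2)\ln2\big]\Big\}.
\end{equation}

\section{Conclusions}
\label{sec:con}

We have calculated the heavy quark TMD shape function at two loops, with its full dependence on $N/(mb)$. Combined with the known matching coefficient, it gives the TMDFF for $q_\perp\ll m$ at NNLO and allows N$^3$LL resummation in this region. We also found that the direction of the heavy quark Wilson line matters at this order, so the $B$ decay shape function must be corrected by Eq.~\eqref{shift} before it is used for fragmentation.

Our result holds at leading power in $q_\perp/m$, for $1/b$ and $m/N$ well above $\Lambda_{\rm QCD}$, and with the lighter flavors massless. We have not computed the two-loop TMDFF for $q_\perp\sim m$ and generic $z$. Equation~\eqref{main} fixes the large-mass limit of that function.

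\appendix

\section{Integration over the invariant mass}
\label{app:int}

For $\sigma>\delta$, the first two terms of Eq.~\eqref{H} are elementary:
\begin{equation}
\int_\delta^\infty d\sigma\,\frac{\Omega-1}{\sigma\Omega^2}=\tau\tb\lambda+\tau^2,\qquad
\int_\delta^\infty d\sigma\,H_a=8\tau\tb\lambda^2-8\tau\zeta_2+16\tau^2\zeta_2 .
\end{equation}
In the other two, the square root is removed by $\sigma=u(A-u)/(1-u)$ with $0<u<1$, for which
\begin{equation}
\Omega=\frac{A-u^2}{1-u},\qquad \frac{d\sigma}{w\Omega}=\frac{du}{1-u},\qquad \ell=\ln\frac{A-u}{u(1-u)} .
\end{equation}
We then find
\begin{align}
\int_\delta^\infty\frac{d\sigma\,\ell}{\sigma w\Omega}&=\int_{\delta/A}^1\frac{du\,\ell}{u(A-u)}
=\tau\Big[\frac{\lambda^2}2-\lambda\ln\tau+2\zeta_2-\Li_2(\tb)\Big],\\
\int_0^\infty\frac{d\sigma\,\ell}{w\Omega^2}&=\int_0^1\frac{du\,\ell}{A-u^2}=\sqrt\tau\,G(\sqrt\tau).
\end{align}
The first gives $\int d\sigma\,H_b=4\tau[\zeta_2-\Li_2(\tb)]$. For $H_c$ we use $d\ell/d\sigma=(\sigma-A)/(\sigma w\Omega)$ to write
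\begin{align}
H_c={}&\frac{d}{d\sigma}\Big\{\ell\Big[-\frac8{w\Omega^2}+\frac{2\tau w}\Omega+(2\tau+3\tau^2)w\Big]\Big\}
-(2\tau+6\tau^2)\frac{\ell}{w\Omega^2}\nn\\
&-\frac8{\sigma\Omega^2}-\frac{\sigma-A}\sigma\Big[\frac{2\tau}{\Omega^2}+\frac{2\tau+3\tau^2}\Omega\Big].
\end{align}
Hence $\int d\sigma\,H_c=\tau^2(4-6\ln\tau)-(2\tau+6\tau^2)\sqrt\tau\,G(\sqrt\tau)$. These results add up to Eq.~\eqref{high}.

For $\sigma\to0$ at fixed $x$, the matrix elements reduce to splitting functions, and
\begin{equation}
P_c=\frac{2e^{\eps\gamma_E}}{\Gamma(1-\eps)}\int_0^1\frac{dx}{(x\bar x)^\eps}
\Big[C_A\Big(\frac1{x\bar x}-2+x\bar x\Big)+T_Fn_l\Big(1-\frac{2x\bar x}{1-\eps}\Big)\Big].
\end{equation}
For $x\to0$ at fixed $\bD$, we have $M_g/2\to4\tau\tb\,(B+A-\bD^2)/(x^2\bD^2B)$, where $B=1+(\kp+\bD)^2$. The term in which $B$ cancels is scaleless. Including the equal contribution from $\bar x\to0$,
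\begin{align}
P_s&=2C_A\,e^{\eps\gamma_E}A^{-\eps}\int\frac{d^{2-2\eps}\bD}{\pi^{1-\eps}}\,\frac{A-\bD^2}{(\bD^2)^{1-2\eps}B}\nn\\
&=2C_A\,e^{\eps\gamma_E}\,\Gamma(1+\eps)\Big[\frac{A^\eps}{\eps}-\int_0^1du\,\big[u(1-u\tb)\big]^{-1-\eps}\Big].
\end{align}
The second line follows from the inversion $\bD\to A\bD/\bD^2$, under which $B\to AB/\bD^2$, and one Feynman parameter. The last integral equals $-1/\eps-\ln\tau+\eps\,[2\Li_2(\tb)+\frac12\ln^2\tau]+O(\eps^2)$. Expanding $P_c$ and $P_s$ gives Eq.~\eqref{low}.

\section{Check with the heavy quark jet function}
\label{app:jet}

The bHQET jet function contains the same outgoing heavy quark, but measures $2v\cdot k=\omega\Omega$. Its Laplace transform, normalized to one at tree level, has the exponent $\ln\tilde B=\int W_v\,e^{-t\omega\Omega}$. The same measurement on $W_n$ gives the Drell--Yan threshold soft function $S_{\rm DY}$. Therefore
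\begin{equation}
\ln\tilde B-\ln S_{\rm DY}-\ln\tilde s=\int d^dk\,(W_v-W_n)\big(e^{-t\omega\Omega}-e^{-t\omega}\big).
\label{sumrule}
\end{equation}
The right side is finite in four dimensions, so our results give a second determination of $\tilde s$.

We set $\mu=1/(te^{\gamma_E})$. The coefficients of $a^2C_F$ in $\ln\tilde B$, from Eq.~(38) of Ref.~\cite{JSS}, and in $\ln S_{\rm DY}$~\cite{Belitsky} are then
\begin{align}
c_B&=\beta_0\Big(\frac{562}{27}+\frac56\zeta_2-\frac13\zeta_3\Big)+C_A\Big(-\frac{88}{27}+\frac{14}3\zeta_2-10\zeta_3-\frac{17}2\zeta_4\Big),\nn\\
c_{\rm DY}&=\beta_0\Big(\frac{164}{27}+\frac53\zeta_2-\frac23\zeta_3\Big)+C_A\Big(\frac{208}{27}+\frac43\zeta_2-30\zeta_4\Big).
\end{align}
We split the right side of Eq.~\eqref{sumrule} by adding and subtracting $e^{-t\omega A}$.

The part with $e^{-t\omega A}-e^{-t\omega}$ involves only $F_i-F_i^n$. The $\omega$ integral replaces $1$ by $\ln\tau$, and $\ln(\mu^2/\omega^2)$ by $-\ln^2\tau$. Using $\int_0^1d\tau\,f\ln\tau=4M'(0)$ and Eq.~\eqref{Mj}, its two-loop coefficient is
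\begin{equation}
R_1=4K(1+\zeta_2)+\beta_0(4+8\zeta_3)+C_A\Big(-\frac{32}3+\frac83\zeta_2+8\zeta_3+12\zeta_4\Big).
\end{equation}

The part with $e^{-t\omega\Omega}-e^{-t\omega A}$ is $R_2=-\int dA\,d\sigma\,(H-H^n)\ln(\Omega/A)$. Here
\begin{equation}
H^n=\frac{4}{\sigma(\Omega-1)}\Big[-\beta_0+2C_A\ln\frac{(A-1)(\Omega-1)}{\sigma^2}\Big]
\end{equation}
is the light-like counterpart of Eq.~\eqref{H}, familiar from Ref.~\cite{DLMS}. Integrating over $\Omega$ at fixed $s=\sigma/\Omega$ gives $R_2=\int_0^1ds\,I(s)\ln\bar s/s$, with the following contributions:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{term}&I(s)&\text{integral}\\\hline
\beta_0&4(\bar s-\ln s)&4-4\zeta_2-4\zeta_3\\
H_a-H^n|_{C_A}&8\big[(\ln s-2\bar s)\ln\frac{\bar s}s+\zeta_2+2\Li_2(\bar s)\big]&16\zeta_2-16\zeta_3-20\zeta_4\\
H_b&8\ln s\ln\bar s&-4\zeta_4\\
H_c&\big(8-\frac{16}{3s}\big)\ln\bar s-s\big(8-\frac{16s}3\big)\ln\frac{\bar s}s-\frac{16}3\bar s&-\frac43-\frac{32}3\zeta_2+16\zeta_3
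\end{array}
\]
The last three rows are multiplied by $C_A$. Altogether,
\begin{equation}
R_1+R_2=\beta_0\Big(\frac{44}3+\frac83\zeta_2+4\zeta_3\Big)+C_A\Big(-\frac{20}3+\frac{16}3\zeta_2+8\zeta_3-32\zeta_4\Big).
\end{equation}
The two-loop constant of $\ln\tilde s$ is thus
\begin{equation}
c_B-c_{\rm DY}-R_1-R_2=c_{\rm in}+24\zeta_2C_A ,
\end{equation}
in exact agreement with Eq.~\eqref{shift}. This also tests every term of Eqs.~\eqref{H} and \eqref{F2}.

\end{document}
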